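\documentclass{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\ras}{\rightarrow^*}
\newcommand{\ph}{\varphi}
\newcommand{\ap}{\mathsf{app}}
\newcommand{\nf}{\mathrm{nf}}

\title{No orthogonal first order rewriting system\\ simulates $\beta$-reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I prove that every translation of the $\lam$-calculus into an orthogonal
first order rewriting system that respects application and preserves
$\beta$-reduction is trivial. The system may be infinite, and nothing is
assumed about the translation of abstractions. I also show that a finite
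system that simulates $\beta$ and preserves normal forms and the strong
normalization of typed terms cannot be parallel closed or development
closed. Finally, when free variables are allowed, even $\beta$-equality
has no orthogonal presentation.
\end{abstract}

\section{Introduction}

The weak reduction of Combinatory Logic is an orthogonal first order
rewriting system, so its confluence follows from a general theorem. Its
defect is that, with the usual abstraction algorithms, it does not follow
the $\beta$-reductions made under a $\lam$. Strong reduction \cite{CF}
removes this defect, but its confluence is much harder to obtain: direct
proofs were found only after fifty years, by David \cite{David} and Minari
\cite{Minari}. David observes that calculi with explicit substitutions
raise the same difficulty. Those that simulate $\beta$, such as
\cite{BBLR,CHL,DG}, have overlapping rules and need confluence proofs of
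their own.

One may hope that other combinators, or a better abstraction algorithm,
would give a calculus that is both orthogonal and able to simulate
$\beta$. I show that no such calculus exists.

The closest earlier results that I know are the following. On the positive
side, weak forms of $\beta$-reduction are simulated by orthogonal systems
\cite{CH,DM}. On the negative side, Hindley \cite{Hindley} proved that
strong reduction is not generated by finitely many axiom schemes, and
Barendregt and Koymans \cite{BK} proved that the term model of weak
equality cannot be made into a model of the $\lam$-calculus. These two
results concern one given calculus. The theorems below range over all
signatures, rules and abstraction algorithms.

Section \ref{s2} contains the definitions, the three theorems and an
outline of the main argument. Section \ref{s3} introduces a coloured
version of a rewriting system, which is used in section \ref{s4} to prove
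the main theorem. Section \ref{s5} deals with systems that have critical
pairs and section \ref{s6} with equality. Section \ref{s7} discusses the
limits of the results.

\section{The theorems and the idea of the proof}\label{s2}

\subsection{Rewriting systems and simulations}

I use the standard notions of first order rewriting \cite{Terese}. A {\em
system} $R$ is a set of rules $l\to r$, where $l$ is not a variable and
every variable of $r$ occurs in $l$. The signature and the set of rules
may be infinite. I write $\ras$ for reduction in zero or more steps,
$\to^+$ for reduction in at least one step and $\equiv$ for
convertibility. A term is {\em ground} if it has no variable and {\em
linear} if no variable occurs twice in it.

\begin{definition}
\begin{itemize}
\item Let $l\to r$ and $l'\to r'$ be rules, renamed to have no common
variable. Assume that the subterm of $l$ at position $\pi$ is not a
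variable and has a most general unifier $\sigma$ with $l'$. The overlap of
a rule with itself at the root is excluded. The associated {\em critical
pair} consists of the {\em outer term} $r\sigma$ and the {\em inner term},
obtained from $l\sigma$ by putting $r'\sigma$ at position $\pi$. The pair
is {\em proper} if $\pi$ is not the root.
\item $R$ is {\em left-linear} if its left-hand sides are linear. It is
{\em orthogonal} if, moreover, it has no critical pair.
\end{itemize}
\end{definition}

Let $\Lambda_0$ be the set of closed $\lam$-terms that have a simple type,
in Curry's sense, and let $I=\lam x.x$.

\begin{definition}\label{sim}
Let $R$ be a system whose signature has a binary symbol $\ap$. A {\em
simulation} in $R$ is a function $\ph$ from $\Lambda_0$ to ground terms
such that
\begin{enumerate}
\item $\ph(M\,N)=\ap(\ph(M),\ph(N))$ whenever $(M\,N)\in\Lambda_0$,
\item $\ph(M)\ras\ph(N)$ whenever $M\in\Lambda_0$ and $M\to_\beta N$.
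\end{enumerate}
It is {\em trivial} if $\ph(M)\equiv\ph(N)$ for all $M,N\in\Lambda_0$.
\end{definition}

\begin{remark}
The definition asks very little. The term $\ph(\lam x.M)$ may be chosen
freely, and $\ph$ need not be computable or injective. A $\beta$-step may
be simulated by any number of steps, including none, and $R$ may have
reductions that correspond to nothing in the $\lam$-calculus. Asking for
ground terms is no restriction, since variables can be treated as new
constants.

Using only typable terms makes the negative results stronger, since a
simulation of all closed terms restricts to $\Lambda_0$. If the
restriction is trivial, it identifies $\lam xy.x$ and $\lam xy.y$, and so
the whole simulation is trivial.
\end{remark}

Here is the main theorem.

\begin{theorem}\label{main}
Every simulation in an orthogonal system is trivial.
\end{theorem}

In particular, for no abstraction algorithm does weak reduction simulate
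$\beta$ in a non trivial way. Also, the usual translation of $\lam$-terms
sends $\beta$-reduction to strong reduction \cite{CF}. Hence, if the
reduction $\ras$ of an orthogonal system contains strong reduction, then
$K\equiv S$ in that system, whatever auxiliary symbols it uses.

The proof of confluence by parallel reductions extends to some left-linear
systems with critical pairs: weakly orthogonal systems, Huet's parallel
closed systems \cite{Huet}, Toyama's almost parallel closed systems
\cite{Toyama} and van Oostrom's (almost) development closed systems
\cite{Oostrom}. All of these are confluent and, in all of them, the inner
term of each proper critical pair reduces to the outer term. The second
theorem excludes them under the usual requirements on a calculus with
explicit substitutions.

\begin{theorem}\label{typed}
Let $R$ be a left-linear system in which each term has finitely many one
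step reducts, for example a finite left-linear system. Let $\ph$ be a
simulation in $R$ such that
\begin{enumerate}
\item $\ph(I)$ is normal,
\item each $\ph(M)$ is strongly normalizing,
\item each subterm of a reduct of a term $\ph(M)$ has only one normal
form.
\end{enumerate}
Then $R$ has a proper critical pair whose inner term does not reduce to
its outer term.
\end{theorem}

Condition 3 follows from condition 2 when $R$ is confluent. So no finite
system that has a simulation satisfying conditions 1 and 2 belongs to any
of the classes listed above.

The third theorem is about equality only, but with free variables.

\begin{theorem}\label{equality}
Let $R$ be orthogonal. There are no terms $A(x,y)$, $i$, $k(x)$ and
$b(x,y)$, containing at most the displayed variables, such that, for
distinct variables $u,v,w,x,y$,
\begin{align}
A(i,w)&\equiv w \label{e1}\\
A(k(u),w)&\equiv u \label{e2}\\
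A(b(x,y),w)&\equiv A(x,A(y,w)) \label{e3}\\
b(k(u),y)&\equiv k(u) \label{e4}\\
b(x,k(v))&\equiv k(A(x,v)). \label{e5}
\end{align}
\end{theorem}

These five equations hold for $\beta$-equality if $A$ is application,
$i=I$, $k(u)=(K\,u)$ and $b(x,y)=(S\,(K\,x)\,y)$. Equation (\ref{e5}) then
corresponds to the rule $(S\,(K\,x)\,(K\,v))\to(K\,(x\,v))$ of the
auxiliary system of \cite{David}. Thus no choice of terms for application,
$K$ and $S$ makes the open term model of an orthogonal system a
$\lam$-algebra.

\subsection{The idea of the proof}

Let $N$ and $B$ be closed terms and put
\[ G_B=(\lam y.N)\,B, \qquad F_B=\lam x.((\lam y.x)\,B). \]
The term $G_B$ can be reached in two ways:
\[ I\,G_B\to_\beta G_B, \qquad F_B\,N\to_\beta G_B. \]
Both starting terms also reduce to $(I\,N)$: the first by erasing $B$ in
the argument, the second by erasing $B$ in the function.

Translate all this into an orthogonal system, and follow the origin of the
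symbols. For a suitable $N$, the translation of $(I\,N)$ reduces to terms
of the form $\ap(\cdot,\ph(B))$ for only finitely many $\ph(B)$, up to
convertibility. Choose another $B$. Then, in the first reduction, the
whole of $\ph(G_B)$ must come from the argument. Otherwise its root would
survive the erasure of $B$ in the argument. For the same reason, in the
second reduction, the whole of $\ph(G_B)$ must come from the function. But
in an orthogonal system the origin of a result does not depend on the
order of the reductions, and this is a contradiction.

The $\lam$-calculus escapes this argument because substitution puts the
argument {\em inside} a redex of the function. A first order rule can
move, copy or erase a redex that it does not overlap, but cannot insert
anything into it.

The finiteness property needs care. It can fail for a term that keeps
being rewritten at the root, and I do not assume that any $\ph(M)$ is
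normalizable. Lemma \ref{constant} provides a suitable $N$.

\section{An auxiliary system}\label{s3}

\subsection{Coloured terms}

Let $R$ be left-linear. The following system is a simple instance of the
labelling technique for tracing symbols (see \cite{Levy} and
\cite[Chapter 8]{Terese}).

\begin{definition}
\begin{itemize}
\item For each symbol $f$, take three symbols $f^0,f^1,f^2$ of the same
arity. The exponent is the {\em colour}. Erasing the colours of $t$ gives
the term $|t|$. Giving the colour $c$ to all symbols of an uncoloured term
$t$ gives $t^c$.
\item The system $R^{col}$ has a rule $\tilde l\to r^c$ for each rule
$l\to r$ of $R$ and each $\tilde l$ such that $|\tilde l|=l$, where $c$ is
the colour of the root of $\tilde l$. A step by such a rule has colour $c$
and is written $\to_c$.
\item A ground coloured term is {\em well coloured} if, for $c=1,2$, all
symbols below a symbol of colour $c$ have colour $c$.
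\end{itemize}
\end{definition}

The terms of interest are $\ap^0(s^1,t^2)$ and their reducts. Colour 1
means ``comes from the function alone'' and colour 2 means ``comes from
the argument alone''.

\begin{lemma}\label{col}
\begin{enumerate}
\item If $s\to t$ in $R^{col}$, then $|s|\to|t|$ in $R$. If $|s|\to u$ in
$R$, then $s\to t$ for some $t$ with $|t|=u$.
\item Reducts of well coloured terms are well coloured. If all symbols of
a term have colour $c$, the same is true of its reducts.
\item If $R$ is orthogonal, so is $R^{col}$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The first claim is clear. The second holds because $R$ is left-linear
and every colouring of a left-hand side has a rule.

2. A step in a term whose symbols all have colour $c$ creates only symbols
of colour $c$. This also settles the steps of colour 1 or 2 in a well
coloured term. A step of colour 0 occurs below symbols of colour 0 only.
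It creates symbols of colour 0, and puts below them subterms of the redex,
which are well coloured.

3. Erasing colours in an overlap gives an overlap in $R$, which must be
that of a rule with itself at the root. Two different colourings of a
left-hand side do not unify.
\end{proof}

\subsection{Some properties of orthogonal systems}

In this subsection, $R$ is orthogonal. I use the following classical
result \cite[Chapter 4]{Terese}.

\begin{lemma}[Parallel moves]\label{pm}
Assume that $t\to t'$ by contracting a redex $\Delta$, and that $t\ras u$.
Then $t'\ras u'$, where $u'$ is obtained from $u$ by contracting a
possibly empty set of disjoint redexes. Each of them is a redex of the
same rule as $\Delta$, and is obtained from $\Delta$ by steps strictly
below its root. Moreover, $R$ is confluent.
\end{lemma}

\begin{definition}
\begin{itemize}
\item A term is {\em stable} if it does not reduce, in zero or more steps,
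to a term that is itself a redex. (The usual name is root-stable.)
\item A term $p$ is {\em rigid} if it is linear and none of its non
variable subterms unifies with a renamed left-hand side.
\item For ground terms, $s\approx t$ means that $s=f(s_1,\dots,s_n)$,
$t=f(t_1,\dots,t_n)$ and $s_j\equiv t_j$ for each $j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{rigid}
\begin{enumerate}
\item The proper subterms of left-hand sides are rigid. Replacing a
variable of a rigid term by a rigid term with fresh variables gives a
rigid term.
\item If $p$ is rigid, every reduct of $p\sigma$ has the form $p\tau$,
where $\sigma(z)\ras\tau(z)$ for each variable $z$ of $p$. If $p$ is not a
variable, $p\sigma$ is stable.
\item A term convertible with an instance of a rigid term $p$ reduces to
an instance of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 follows from the definitions. For point 2, no instance of $p$ has
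a redex at a non variable position of $p$, and $p$ is linear. Point 3
follows from point 2 and confluence.
\end{proof}

\begin{lemma}\label{finite}
If a ground term $t$ has a stable reduct, then the reducts of $t$ lie in
finitely many classes for $\approx$.
\end{lemma}
\begin{proof}
Let $t=t_0\to t_1\to\dots\to t_n$, with $t_n$ stable, and let
$\Delta_1,\dots,\Delta_n$ be the contracted redexes. I show, by induction
on $n$, that each reduct $u$ of $t$ satisfies $u\approx t_n$ or
$u\approx\Delta_j$ for some $j$. Note that steps strictly below the root
do not change the class of a term for $\approx$.

If $n=0$, no reduction of $t$ has a root step, so $u\approx t_0$.
Otherwise, apply Lemma \ref{pm} to $t\to t_1$ and $t\ras u$. This gives a
reduct $u'$ of $t_1$. If one of the redexes contracted in $u$ is $u$
itself, then $u\approx\Delta_1$. If not, then $u\approx u'$ and the
induction hypothesis applies to $u'$.
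\end{proof}

\section{Proof of theorem \ref{main}}\label{s4}

Assume that $\ph$ is a non trivial simulation in an orthogonal system $R$.
By the {\em class} of $B\in\Lambda_0$, I mean the class of $\ph(B)$ for
$\equiv$.

\begin{lemma}\label{infinite}
There are infinitely many classes.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ have different classes and let $n\geq1$. Consider the
$2^n$ terms $T=\lam z.(z\,X_1\dots X_n)$, with $X_j\in\{P,Q\}$. The term
$(T\;\lam x_1\dots x_n.x_j)$ is in $\Lambda_0$ and reduces to $X_j$. By
definition \ref{sim}, the class of $T$ thus determines the class of each
$X_j$. So there are at least $2^n$ classes.
\end{proof}

From now on, $N=\lam y.I$.

\begin{lemma}\label{constant}
The term $\ph(N)$ has a stable reduct.
\end{lemma}
\begin{proof}
Assume it has none. Fix a variable $x$. Say that a term $D$ is a {\em
skeleton} of a ground term $s$ if $s$ is obtained from $D$ by replacing
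each occurrence of $x$ by some reduct of $\ph(N)$. Different occurrences
may receive different reducts.

I claim that, if $D$ is a skeleton of $s$ and $s\to s'$, then $D\ras D'$
for some skeleton $D'$ of $s'$. If the step takes place in one of the
reducts of $\ph(N)$ that replace $x$, take $D'=D$. Otherwise, the root of
the redex is a function symbol of $D$. No function symbol of the left-hand
side can be at the position of an occurrence of $x$: the reduct of
$\ph(N)$ at that position would be stable, by Lemma \ref{rigid}. Since the
rule is left-linear, it applies to $D$ at the same position, and this
gives $D'$.

Let $B\in\Lambda_0$. Since $(N\,B)\to_\beta I$, we have
$\ap(\ph(N),\ph(B))\ras\ph(I)$. By the claim, $\ap(x,\ph(B))$ reduces to a
skeleton $D_B$ of $\ph(I)$. If $D_B=D_C$, then
$\ap(x,\ph(B))\equiv\ap(x,\ph(C))$. Substituting $\ph(I)$ for $x$ gives
$\ph(I\,B)\equiv\ph(I\,C)$, and so $\ph(B)\equiv\ph(C)$. But the finite
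term $\ph(I)$ has only finitely many skeletons. This contradicts Lemma
\ref{infinite}.
\end{proof}

\begin{lemma}\label{choice}
There is $B\in\Lambda_0$ such that $\ph(I\,N)$ has no reduct of the form
$\ap(u,v)$ with $v\equiv\ph(B)$.
\end{lemma}
\begin{proof}
The term $\ph(I\,N)$ reduces to $\ph(N)$, so it has a stable reduct by
Lemma \ref{constant}. By Lemma \ref{finite}, the second arguments of its
reducts with root $\ap$ lie in finitely many classes for $\equiv$. Now use
Lemma \ref{infinite}.
\end{proof}

Fix such a $B$, and put
\[ G=(\lam y.N)\,B,\qquad F=\lam x.((\lam y.x)\,B),\qquad
   t=\ap^0(\ph(I)^1,\ph(N)^2). \]
Note that $\ph(G)=\ap(\ph(\lam y.N),\ph(B))$ and $|t|=\ph(I\,N)$.

\begin{lemma}\label{origin}
Let $s$ be well coloured and let $c\in\{1,2\}$. Assume that $s\to_c^*t$
and $|s|\ras\ph(G)$. Then $s\ras\ph(G)^c$ in $R^{col}$.
\end{lemma}
\begin{proof}
By Lemma \ref{col}, $s\ras g$ for some well coloured $g$ with
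$|g|=\ph(G)$. It is enough to show that the root of $g$ has colour $c$.

Apply Lemma \ref{pm}, in the orthogonal system $R^{col}$, to each step of
$s\to_c^*t$ in turn. This gives $g'$ such that $t\ras g'$ and
$g\to_c^*g'$. If the root of $g$ does not have colour $c$, no step from
$g$ to $g'$ is at the root. Then $|g'|=\ap(u,v)$, where $\ph(B)\ras v$.
Since $|g'|$ is a reduct of $\ph(I\,N)$, this contradicts the choice of
$B$.
\end{proof}

\noindent{\bf Theorem \ref{main}} {\em Every simulation in an orthogonal
system is trivial.}

\begin{proof}
With the notation above, consider the well coloured terms
\[ s_1=\ap^0(\ph(F)^1,\ph(N)^2),\qquad s_2=\ap^0(\ph(I)^1,\ph(G)^2). \]
\begin{itemize}
\item Since $F\to_\beta I$, we have $s_1\to_1^*t$. Since
$(F\,N)\to_\beta G$, we have $|s_1|\ras\ph(G)$. By Lemma \ref{origin},
$s_1\ras\ph(G)^1$.
\item Since $G\to_\beta N$, we have $s_2\to_2^*t$. Since
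$(I\,G)\to_\beta G$, we have $|s_2|\ras\ph(G)$. By Lemma \ref{origin},
$s_2\ras\ph(G)^2$.
\end{itemize}
So $\ph(G)^1$ and $\ph(G)^2$ are both convertible with $t$ in $R^{col}$.
This system is orthogonal, hence confluent, and they have a common reduct.
By Lemma \ref{col}, the root of this ground term has both colour 1 and
colour 2, which is impossible.
\end{proof}

\begin{remark}\label{sharp}
The only step under a $\lam$ that has been used is
$\lam x.((\lam y.x)\,B)\to_\beta\lam x.x$. All the others contract closed
redexes that are not under a $\lam$, and weak reduction simulates those
steps. So this one family of strong steps is already enough to exclude
orthogonality.
\end{remark}

\section{Strong normalization and critical pairs}\label{s5}

This section proves theorem \ref{typed}. The system $R^{col}$ need no
longer be confluent, and an induction on reductions replaces the parallel
moves.

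Let $R$ and $\ph$ satisfy the hypotheses of the theorem. Assume, for a
contradiction, that the inner term of each proper critical pair reduces to
its outer term. Put
\[ i=\ph(I),\qquad f=\ph(\lam x.(I\,(I\,x))),\qquad
   J_0=i,\qquad J_{n+1}=\ap(i,J_n). \]
Thus $J_n$ is the translation of $(I\,(\dots(I\,I)))$, with $n$
applications. By definition \ref{sim},
\[ J_{n+1}\to^+J_n,\qquad f\ras i,\qquad \ap(f,J_n)\ras J_{n+2}. \]
The first reduction is not empty because its two ends are different terms.

Call a well coloured term $u$ {\em admissible} if $|u|$ is a reduct of
some $\ph(M)$. For such a term and $c=1,2$, let $\nf_c(u)$ be the result
of normalizing all maximal subterms of colour $c$. It is well defined by
hypotheses 2 and 3. If $u\to_c u'$, then $\nf_c(u)=\nf_c(u')$.

\begin{lemma}\label{side}
Let $u$ be admissible and assume $|u|\ras J_k$. Then
$|\nf_c(u)|\ras J_k$ for some $c\in\{1,2\}$.
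\end{lemma}
\begin{proof}
By well-founded induction on the strongly normalizing term $|u|$.

Assume first that $|u|=J_k$. The $k$ symbols $\ap$ introduced by the
definition of $J_k$ lie on one branch. Since $u$ is well coloured, one of
the colours 1 and 2, say $c$, is carried by none of them. Every subterm of
colour $c$ then lies in a copy of $i$, and so is normal. Hence
$\nf_c(u)=u$.

For the other case, observe that it suffices to find a step
\[ u\to_d u' \quad\mbox{with } d\in\{1,2\} \mbox{ and } |u'|\ras J_k.
   \tag{$*$} \]
Indeed, the induction hypothesis then gives $c$ such that
$|\nf_c(u')|\ras J_k$. If $c=d$, then $\nf_c(u)=\nf_c(u')$. If $c\neq d$,
then $\nf_c(u)\to\nf_c(u')$, because subterms of colours 1 and 2 are
disjoint. In both cases $|\nf_c(u)|\ras J_k$.

Now let $u\to v$, with $|v|\ras J_k$. If this step has colour 1 or 2, it
satisfies $(*)$. So assume it contracts a redex $\Delta$ of colour 0. By
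the induction hypothesis, $|\nf_c(v)|\ras J_k$ for some $c$. If $u$ has no
redex of colour $c$, then $\nf_c(u)=u$ and the result holds. Otherwise,
let $u\to_c u'$. Since $u$ is well coloured, this step is neither at nor
above the root of $\Delta$. There are two cases.
\begin{itemize}
\item The step is at a non variable position of the left-hand side of
$\Delta$. Then $|u'|$ and $|v|$ are obtained from the inner and the outer
term of a proper critical pair by the same substitution and the same
context. By assumption, $|u'|\ras|v|\ras J_k$.
\item The step is disjoint from $\Delta$, or is in a subterm matched by a
variable of its rule. By left-linearity, there is $v'$ such that $u'\to
v'$ and $v\to_c^*v'$. Then $|u'|\ras|\nf_c(v')|=|\nf_c(v)|\ras J_k$.
\end{itemize}
In both cases $(*)$ holds.
\end{proof}

\begin{proof}[Proof of theorem \ref{typed}]
Let $n\geq0$. Apply Lemma \ref{side} to $u=\ap^0(f^1,(J_n)^2)$ and
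$k=n+2$. Both $f$ and $J_n$ have the normal form $i$.

If $c=1$, then $J_{n+1}=\ap(i,J_n)\ras J_{n+2}\to^+J_{n+1}$. This
contradicts the strong normalization of $J_{n+1}$.

So $c=2$, that is, $\ap(f,i)\ras J_{n+2}$. This holds for each $n$, and
$J_{n+2}$ has a reduction of length at least $n+2$. Thus $\ap(f,i)$ has
arbitrarily long reductions and, by K\"onig's Lemma, an infinite one. But
it is the translation of $(\lam x.(I\,(I\,x)))\,I$, which contradicts
hypothesis 2.
\end{proof}

\section{Equality with free variables}\label{s6}

This section proves theorem \ref{equality}. Equations (\ref{e4}) and
(\ref{e5}) say that a composite function is constant as soon as either of
its factors is constant. This is a kind of parallel disjunction. It is
known since Berry \cite{Berry} that parallel disjunction is excluded by
stability, and the corresponding theory for orthogonal systems goes back
to Huet and L\'evy \cite{HL}. The next lemma is the form of stability that
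I need. I include a proof for completeness. Throughout the section, $R$ is
orthogonal.

\begin{lemma}\label{stability}
Let $c(x,y)$ be a term, let $a,a'$ be terms that contain neither $x$ nor
$y$, and let $p$ be rigid. If $c(a,y)$ and $c(x,a')$ both reduce to
instances of $p$, then so does $c(x,y)$.
\end{lemma}
\begin{proof}
Add a unary symbol $m_X$, called a {\em marker}, for each non empty
$X\subseteq\{1,2\}$. Write $m_1,m_2$ for $m_{\{1\}},m_{\{2\}}$. Let
$R^\sharp$ consist of $R$ and all rules $\tilde l\to m_X(r)$ obtained as
follows. Take a rule $l\to r$ of $R$. Insert strings of markers just above
function symbols of $l$ other than the root, with at least one marker in
all. This gives $\tilde l$, and $X$ is the union of the indices of the
inserted markers.

The system $R^\sharp$ is orthogonal. Indeed, no left-hand side starts with
a marker, erasing markers in an overlap gives an overlap of $R$, and two
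different markings of one left-hand side do not unify. Moreover, every
step of $R$ can be performed on any marked version of its source, and a
term whose only markers are $m_j$ keeps this property.

Hence $c(m_1(a),y)$ reduces to an instance of a term $p_1$, obtained by
inserting markers $m_1$ just above function symbols of $p$, possibly
including the root. Similarly, $c(x,m_2(a'))$ reduces to an instance of a
term $p_2$, obtained by inserting markers $m_2$. Both $p_1$ and $p_2$ are
rigid for $R^\sharp$. By substitution, the term
\[ s_0=c(m_1(a),m_2(a')) \]
reduces to an instance of each. By confluence and Lemma \ref{rigid}, $p_1$
and $p_2$ have a common instance. So they have the same string of markers
above each function symbol of $p$, and all these strings are empty. Thus
$s_0$ reduces to an instance of $p$ itself.

Say that an unmarked term $t$ {\em fills} $s$ if it is obtained from $s$
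by replacing each maximal subterm that starts with a marker by some
unmarked term. Then $c(x,y)$ fills $s_0$. Assume that $t$ fills $s$ and
$s\to s'$. If the step is below a marker, or uses one of the new rules,
then $t$ also fills $s'$. Otherwise it uses a rule of $R$, and the
function symbols of the left-hand side lie in the part common to $s$ and
$t$. The same step then gives $t\to t'$, and $t'$ fills $s'$.

Therefore some reduct of $c(x,y)$ fills an instance of $p$. Since $p$ has
no marker, this reduct is an instance of $p$.
\end{proof}

\begin{definition}\label{below}
\begin{itemize}
\item Write $s\preceq s'$ if, for each rigid $p$ such that $s$ reduces to
an instance of $p$, the term $s'$ also reduces to an instance of $p$.
\item Fix a variable $w$. The relation $\sqsubseteq$ is generated by the
following rules.
\begin{enumerate}
\item If $s\preceq s'$ and $w$ does not occur in $s'$, then
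$s\sqsubseteq s'$.
\item $w\sqsubseteq w$.
\item If $s_j\sqsubseteq s'_j$ for each $j$, then
$f(s_1,\dots,s_n)\sqsubseteq f(s'_1,\dots,s'_n)$.
\end{enumerate}
\end{itemize}
\end{definition}

\begin{lemma}\label{match}
If $q$ is rigid and $q\sigma\sqsubseteq s'$, then $s'\ras q\sigma'$, where
$\sigma(z)\sqsubseteq\sigma'(z)$ for each variable $z$ of $q$.
\end{lemma}
\begin{proof}
By induction on $q$. The case of a variable is clear. If
$q\sigma\sqsubseteq s'$ comes from rule 3, apply the induction hypothesis
to the arguments. The substitutions obtained can be combined because $q$
is linear.

If it comes from rule 1, then $s'\ras q\sigma'$ for some $\sigma'$, and
$w$ does not occur in $q\sigma'$. It remains to show
$\sigma(z)\preceq\sigma'(z)$. Assume that $\sigma(z)$ reduces to an
instance of a rigid term $p$, whose variables are chosen fresh. Then
$q\sigma$ reduces to an instance of the rigid term $q[z:=p]$. So does
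$s'$, and so does $q\sigma'$ by point 3 of Lemma \ref{rigid}. By point 2
of that lemma, $\sigma'(z)$ reduces to an instance of $p$.
\end{proof}

\begin{lemma}\label{follow}
If $s\sqsubseteq s'$ and $s\to t$, then $s'\ras t'$ for some $t'$ such
that $t\sqsubseteq t'$.
\end{lemma}
\begin{proof}
By induction on the derivation of $s\sqsubseteq s'$. For rule 1, we have
$t\preceq s\preceq s'$, so take $t'=s'$. For rule 2, there is no step. For
rule 3 and a step in an argument, use the induction hypothesis.

The remaining case is rule 3 with a root step $s=l\sigma\to r\sigma$. The
arguments of $l$ are rigid and have no common variable. Applying Lemma
\ref{match} to each of them gives $s'\ras l\sigma'\to r\sigma'$, with
$\sigma(z)\sqsubseteq\sigma'(z)$ for each variable $z$ of $l$. By rule 3,
$r\sigma\sqsubseteq r\sigma'$.
\end{proof}

\begin{proof}[Proof of theorem \ref{equality}]
Assume the five equations hold. Let $p$ be rigid and assume that $k(u)$
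reduces to an instance of $p$. Then so does its substitution instance
$k(A(x,v))$. By (\ref{e4}), (\ref{e5}) and Lemma \ref{rigid}, both
$b(k(u),y)$ and $b(x,k(v))$ reduce to instances of $p$. By Lemma
\ref{stability}, so does $b(x,y)$. Thus $k(u)\preceq b(x,y)$, and
therefore
\[ A(k(u),w)\sqsubseteq A(b(x,y),w). \]

By (\ref{e2}) and confluence, $A(k(u),w)\ras u$. By Lemma \ref{follow},
$A(b(x,y),w)\ras t$ for some $t$ such that $u\sqsubseteq t$. Since $u$ is
a variable other than $w$, this can come only from rule 1 of definition
\ref{below}. So $w$ does not occur in $t$.

By (\ref{e3}), $A(x,A(y,w))\equiv t$. Substitute $i$ for $x$ and $y$. By
(\ref{e1}), $w$ is convertible with a ground term. By confluence, this
ground term reduces to $w$, which is impossible.
\end{proof}

\section{Final remarks}\label{s7}

The results give the exact number of critical pairs that a left-linear
system needs in order to simulate $\beta$. Theorem \ref{main} says that
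there must be at least one, and one is enough. The calculus
$\lam\upsilon$ is finite and left-linear, simulates $\beta$, preserves
strong normalization and is confluent on well sorted ground terms
\cite{BBLR}. Its only critical pair comes from the term
$((\lam a)\,b)[s]$. The inner term is $a[b/][s]$ and the outer term is
$((\lam a)[s])\,(b[s])$. The former does not reduce to the latter, as
theorem \ref{typed} requires.

Theorem \ref{main} concerns reduction on closed terms, and theorem
\ref{equality} concerns equality on open terms. There is no such theorem
for equality on closed terms. Take a constant $c_M$ for each $\beta$-class
of closed $\lam$-terms, with the rules $\ap(c_M,c_N)\to c_{MN}$. This
infinite system is orthogonal and represents $\beta$-equality exactly.

Three questions are not settled here. I do not know whether theorem
\ref{main} holds for weakly orthogonal systems, for which theorem
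\ref{typed} needs strong normalization. I do not know whether it holds
when application is translated by an arbitrary term, as in theorem
\ref{equality}, instead of a symbol. Finally, theorem \ref{typed} does not
exclude systems whose critical pairs close in the other direction, from
the outer term to the inner one. Whether closing them in one such step
implies confluence is a question of L\'evy \cite[Problem 13]{RTA}, which
this paper does not answer.

\end{document}
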